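\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathcal I}
\newcommand{\M}{\mathcal M}
\newcommand{\K}{\mathcal K}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\ex}{ex}

\title[Finite ergodic components: a short proof]{Finite ergodic components for upper probabilities: a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Feng, Huang, Liu and Zhao (2024) characterized the invariant upper probabilities that take only the values $0$ and $1$ on invariant sets in three ways: by finite ergodic components, by a finite ergodic decomposition of the invariant probabilities in the core, and by the extreme points of the set of these probabilities. We give a short proof that uses no ergodic theorem and no earlier result on capacities.

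We also show that the condition on components has to be corrected. As printed, it does not imply the other conditions, even on a four-point space, and for non-invertible maps the components need not be invariant. The other conditions are proved equivalent exactly as printed. The characterizations by the law of large numbers, by asymptotic independence in the core and by the Koopman operator follow in a few lines.
\end{abstract}

\maketitle

\section{Introduction}

Let $(\Omega,\F)$ be a measurable space. An \emph{upper probability} is a set function $V$ on $\F$ which is the supremum of a nonempty family of probabilities and is continuous, in the sense that $V(B_k)\to0$ whenever $B_k\downarrow\emptyset$. Its \emph{core}, $\core(V)$, consists of the finitely additive probabilities $P$ with $P\le V$ on $\F$. By continuity they are all $\sigma$-additive, and $V$ is their supremum.

If $T:\Omega\to\Omega$ is measurable and $V(T^{-1}A)=V(A)$ for all $A\in\F$, then $(\Omega,\F,V,T)$ is an \emph{upper probability preserving system} (UPPS). Write $\I=\{A\in\F:T^{-1}A=A\}$. Let $\M(T)$ be the set of invariant probabilities, let $\M^e(T)$ be the set of ergodic ones (those taking only the values $0$ and $1$ on $\I$), and put
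\[
\K=\core(V)\cap\M(T).
\]

Two notions of ergodicity are in use for $V$. Cerreia-Vioglio, Maccheroni and Marinacci \cite{CMM} require $V(\I)=\{0,1\}$. Feng, Wu and Zhao \cite{FWZ}, following \cite{FZ}, require the stronger property
\begin{equation}\label{eq:erg}
V(A)=0\quad\text{or}\quad V(A^c)=0\qquad\text{for every }A\in\I.
\end{equation}
Feng, Huang, Liu and Zhao \cite{FEC} related the two by means of the first notion in the next definition. The second notion is added here.

\begin{definition}\label{def:fec}
Let $(\Omega,\F,V,T)$ be an UPPS and let $\{A_1,\dots,A_n\}\subset\I$ be a partition of $\Omega$. Its \emph{components} are the set functions
\[
V_i(A)=\sup\{P(A):P\in\core(V),\ P(A_i)=1\},\qquad A\in\F.
\]
We say that $V$ is \emph{of finite ergodic components} with respect to the partition if every $V_i$ is an upper probability satisfying \eqref{eq:erg}. We call the partition \emph{exhaustive} if $V(A)=0$ for every $A\in\I$ with $V_1(A)=\dots=V_n(A)=0$.
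\end{definition}

The main theorem of \cite{FEC}, Theorem 3.7 there, asserts that four conditions are equivalent: (i) $V(\I)=\{0,1\}$; (ii) $V$ is of finite ergodic components; (iii) each element of $\K$ is a unique convex combination of the finitely many ergodic probabilities in $\K$; (iv) the extreme points of $\K$ are exactly its ergodic elements. We prove the equivalence of (i), (iii) and (iv) with no change. The equivalence with (ii) is false as printed, for two reasons.

First, the partition is not required to be exhaustive in \cite{FEC}, although the proof there uses this property. Without it (ii) does not imply (i), as the four-point Example \ref{ex:four} shows. We therefore include it in (ii). This strengthens the implication (i) $\Rightarrow$ (ii), and no weaker addition would restore the converse (Remark \ref{rem:sharp}).

Second, ergodic upper probabilities are invariant by definition in \cite{FEC}, but only \eqref{eq:erg} is checked there for the $V_i$. They are invariant when $T$ is invertible, and can fail to be so otherwise, even under (i) (Example \ref{ex:shift}). This is why Definition \ref{def:fec} asks only for \eqref{eq:erg}. For every $T$, one obtains invariant components on replacing $V_i$ by $\lim_NV_i\circ T^{-N}$ (Proposition \ref{prop:inv}).

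The closest earlier work besides \cite{FEC} is that of Sheng and Song \cite[Theorem 3.3]{SS}, who proved (i) $\Rightarrow$ (iii). Both papers condition a given $P\in\K$ on an invariant set, and their main effort goes into showing that the conditional probability still lies in the core. This is done in \cite[Lemma 3.2]{SS} by an infinite sequence of Hahn decompositions, and in \cite[Lemma 3.5]{FEC} by the Hahn--Banach and Riesz representation theorems. The proof in \cite{FEC} also relies on the structure theorem for ergodic upper probabilities from \cite{FHLZ}, and through it on Birkhoff's theorem. It further uses the mutual singularity of ergodic probabilities and their extremality in $\M(T)$.

Two observations remove these steps. The first is that there is no need to condition. If $Q_i$ is \emph{any} element of $\K$ carried by $A_i$, then $P$ and $\sum_iP(A_i)Q_i$ agree on $\I$, and so they are equal. The second is that for $A\in\I$ the value $V(A)$ is attained at an extreme point of $\K$. This supplies the $Q_i$, and it gives (iv) $\Rightarrow$ (i) at once, with no need to know beforehand that $\K$ has finitely many ergodic elements. The only results quoted in the proof are Tychonoff's theorem, the existence of an extreme point in a compact convex set, and the Hahn decomposition. The splitting argument that produces the sets $A_i$ is retained from \cite{SS,FEC}.

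Section \ref{sec:pre} contains two lemmas, and Section \ref{sec:main} the proof of the theorem. In Section \ref{sec:lln} we deduce the law of large numbers and two further characterizations. Section \ref{sec:ex} gives the counterexamples, which are not used in any proof.

\section{Preliminaries}\label{sec:pre}

\subsection{Extreme invariant probabilities in the core}

Give $[0,1]^{\F}$ the product topology, which induces the weak* topology on $\core(V)$. Normalization, finite additivity, domination by $V$ and invariance are closed convex conditions. Hence $\core(V)$ and $\K$ are compact and convex, by Tychonoff's theorem. We write $\ex(\K)$ for the set of extreme points of $\K$. From the Krein--Milman theorem \cite[Theorem 3.23]{Rudin} we need only that a nonempty compact convex subset of a Hausdorff locally convex space, here $\mathbb R^{\F}$, has an extreme point.

\begin{lemma}\label{lem:max}
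Let $(\Omega,\F,V,T)$ be an UPPS. For every $A\in\I$ there exists $Q\in\ex(\K)$ with $Q(A)=V(A)$.
\end{lemma}

\begin{proof}
By compactness, $P(A)=V(A)$ for some $P\in\core(V)$. Since $V$ and $A$ are invariant, the averages $P_N=\frac1N\sum_{k=0}^{N-1}P\circ T^{-k}$ lie in $\core(V)$ and satisfy $P_N(A)=V(A)$. Moreover $|P_N(T^{-1}B)-P_N(B)|\le 1/N$ for all $B\in\F$. So any cluster point of $(P_N)$ belongs to the compact convex set
\[
\K_A=\{Q\in\K:Q(A)=V(A)\}.
\]
Thus $\K_A$ is nonempty and has an extreme point $Q$. Suppose that $Q=tQ'+(1-t)Q''$ with $Q',Q''\in\K$ and $0<t<1$. Since $Q'(A),Q''(A)\le V(A)$, both lie in $\K_A$, and so both equal $Q$. Hence $Q\in\ex(\K)$.
\end{proof}

\begin{rem}
The averaging is that of Krylov and Bogolyubov. For invariant probabilities in the core, compare \cite[Corollary 1]{CMM} and \cite[Lemmas 2.4 and 3.1]{SS}. Passing to an extreme point of the set of maximizers is a standard device, familiar from ergodic optimization \cite{J}.
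\end{rem}

\subsection{Invariant probabilities and invariant sets}

The next fact is classical, and both \cite{SS} and \cite{FEC} use it. It is derived from Birkhoff's theorem in \cite[Lemma 2.8]{FHLZ}. We recall a standard argument that avoids that theorem.

\begin{lemma}\label{lem:unique}
If $P,Q\in\M(T)$ agree on $\I$, then $P=Q$.
\end{lemma}

\begin{proof}
Let $H$ be the positive set in a Hahn decomposition of $\sigma=P-Q$, so that
\[
\sigma(H)-\sigma(B)=|\sigma|(H\triangle B)\ge0\qquad\text{for all }B\in\F.
\]
As $\sigma$ is invariant, each $T^{-k}H$ differs from $H$ by a $|\sigma|$-null set. The same is then true of $H^*=\limsup_kT^{-k}H$, which belongs to $\I$. Hence $\sigma(B)\le\sigma(H)=\sigma(H^*)=0$ for all $B\in\F$. Taking complements gives $\sigma=0$.
\end{proof}

\section{Ergodic decomposition in the core}\label{sec:main}

We can now prove \cite[Theorem 3.7]{FEC}, with (ii) corrected. The measurable space is arbitrary and $T$ need not be invertible.

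\begin{theorem}\label{thm:main}
For an UPPS $(\Omega,\F,V,T)$, the following are equivalent:
\begin{enumerate}
\item[(i)] $V(\I)=\{0,1\}$;
\item[(ii)] $V$ is of finite ergodic components with respect to an exhaustive partition;
\item[(iii)] $\core(V)\cap\M^e(T)$ is a finite set $\{Q_1,\dots,Q_n\}$, and every $P\in\K$ has a unique representation $P=\sum_{i=1}^n\alpha_iQ_i$ with $\alpha_i\ge0$ and $\sum_{i=1}^n\alpha_i=1$;
\item[(iv)] $\ex(\K)=\core(V)\cap\M^e(T)\neq\emptyset$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (ii). Call an invariant set of capacity $1$ an \emph{atom} if it cannot be split into two disjoint invariant sets of capacity $1$. Suppose that $\Omega$ is not a finite disjoint union of atoms. Then it splits into two invariant sets of capacity $1$, one of which is again not such a union. Put the other aside and repeat. This gives disjoint sets $B_1,B_2,\dots$ of capacity $1$. The sets $\bigcup_{k\ge m}B_k$ then have capacity $1$ and decrease to $\emptyset$, contrary to continuity. So $\Omega$ has a partition into atoms $A_1,\dots,A_n$.

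By Lemma \ref{lem:max}, the family of probabilities defining $V_i$ is nonempty. Since $V_i\le V(\,\cdot\cap A_i)$, it follows that $V_i$ is an upper probability. It satisfies \eqref{eq:erg}, because for $A\in\I$ one of the sets $A\cap A_i$ and $A^c\cap A_i$ has capacity $0$. Finally, let $A\in\I$ with $V(A)>0$. By subadditivity and (i), $V(A\cap A_i)=1$ for some $i$, and Lemma \ref{lem:max} applied to $A\cap A_i$ gives $V_i(A)=1$. Thus the partition is exhaustive.

(ii) $\Rightarrow$ (iii). Since $V(A_i)\ge V_i(A_i)=1$, Lemma \ref{lem:max} provides $Q_i\in\K$ with $Q_i(A_i)=1$. If $B\in\I$ and $V_i(B)=0$, then every component vanishes on $B\cap A_i$, and so $V(B\cap A_i)=0$. Given $A\in\I$, this applies to $B=A$ or to $B=A^c$. Therefore
\[
\text{either}\quad V(A\cap A_i)=0\ \text{ and }\ Q_i(A)=0,
\qquad\text{or}\quad V(A_i\setminus A)=0\ \text{ and }\ Q_i(A)=1.
\]
In particular $Q_i$ is ergodic. In both cases $P(A\cap A_i)=P(A_i)Q_i(A)$ for all $P\in\core(V)$. Summing over $i$, we obtain
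\begin{equation}\label{eq:key}
P(A)=\sum_{i=1}^nP(A_i)Q_i(A)\qquad\text{for all }P\in\core(V),\ A\in\I.
\end{equation}
For $P\in\K$, Lemma \ref{lem:unique} now gives $P=\sum_iP(A_i)Q_i$. The coefficients are unique, as one sees by evaluating at $A_i$. If $P$ is ergodic, they all equal $0$ or $1$, so $P$ is one of the $Q_i$.

(iii) $\Rightarrow$ (iv). The convex set $\K$ is nonempty by Lemma \ref{lem:max}, and $(\alpha_i)\mapsto\sum_i\alpha_iQ_i$ is an affine bijection from the standard simplex onto $\K$. So $\ex(\K)$ consists of the images $Q_1,\dots,Q_n$ of the vertices.

(iv) $\Rightarrow$ (i). For $A\in\I$, Lemma \ref{lem:max} gives $V(A)=Q(A)$ with $Q\in\ex(\K)$. As $Q$ is ergodic, this number is $0$ or $1$.
\end{proof}

\begin{rem}\label{rem:sharp}
The last step of (i) $\Rightarrow$ (ii) did not use that the $A_i$ are atoms. So under (i), every partition with respect to which $V$ is of finite ergodic components is exhaustive. For such a partition, exhaustiveness is therefore both necessary and sufficient for (i).
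\end{rem}

We next settle the invariance of the components, a point not addressed in \cite{FEC}.

\begin{prop}\label{prop:inv}
Let $V$ be of finite ergodic components. Then $\overline V_i(A)=\lim_NV_i(T^{-N}A)$ exists for all $A\in\F$ and defines an invariant upper probability that agrees with $V_i$ on $\I$. If $T$ has a measurable inverse, then $\overline V_i=V_i$.
\end{prop}

\begin{proof}
The map $P\mapsto P\circ T^{-1}$ sends the compact set $\mathcal C_i=\{P\in\core(V):P(A_i)=1\}$ into itself. Hence $V_i(T^{-1}A)\le V_i(A)$. If $T$ has a measurable inverse, the same argument for the inverse gives equality. In general the limit $\overline V_i$ exists, is invariant and agrees with $V_i$ on $\I$. It is continuous because $\overline V_i\le V$. Given $A\in\F$, choose $P_N\in\mathcal C_i$ with $P_N(T^{-N}A)=V_i(T^{-N}A)$. A cluster point $P\in\mathcal C_i$ of $(P_N\circ T^{-N})$ satisfies $P\le\overline V_i$ and $P(A)=\overline V_i(A)$. So $\overline V_i$ is a supremum of probabilities.
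\end{proof}

Both \eqref{eq:erg} and exhaustiveness involve only invariant sets. Hence Theorem \ref{thm:main} also holds with the invariant components $\overline V_i$ in place of the $V_i$.

\section{Characterizations in terms of time averages and the Koopman operator}\label{sec:lln}

Identity \eqref{eq:key} also yields Theorems 3.9, 4.1 and 5.3 of \cite{FEC}, with the same correction. Only here do we use Birkhoff's theorem \cite[Theorem 1.14]{Walters}: if $Q\in\M^e(T)$ and $f$ is bounded and measurable, then $\frac1N\sum_{k=0}^{N-1}f\circ T^k\to\int f\,dQ$, $Q$-a.s. The first step below is close to the proof of \cite[Theorem 3.4]{SS}.

A statement holds $V$-a.s.\ if it holds outside a set of capacity $0$. The Koopman operator $U_Tf=f\circ T$ acts on bounded measurable functions modulo $V$-a.s.\ equality.

\begin{theorem}\label{thm:lln}
For an UPPS $(\Omega,\F,V,T)$, each of the following is equivalent to the conditions of Theorem \ref{thm:main}:
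\begin{enumerate}
\item[(a)] there exist a partition $\{A_1,\dots,A_n\}\subset\I$ and $Q_i\in\K$ with $Q_i(A_i)=1$ such that, for every bounded measurable $f$,
\[
\lim_{N\to\infty}\frac1N\sum_{k=0}^{N-1}f\circ T^k=\sum_{i=1}^n\Big(\int f\,dQ_i\Big)1_{A_i},\qquad V\text{-a.s.};
\]
\item[(b)] there exist a partition $\{A_1,\dots,A_n\}\subset\I$ and $Q_i\in\K$ with $Q_i(A_i)=1$ such that, for all $P\in\core(V)$ and $B,C\in\F$,
\[
\lim_{N\to\infty}\frac1N\sum_{k=0}^{N-1}P(B\cap T^{-k}C)=\sum_{i=1}^nP(B\cap A_i)Q_i(C);
\]
\item[(c)] there exists a measurable partition $\{A_1,\dots,A_n\}$ with $V(A_i)=1$ for all $i$ such that $1_{A_1},\dots,1_{A_n}$ is a basis of the eigenspace of $U_T$ for the eigenvalue $1$.
\end{enumerate}
The probabilities $Q_i$ in \textup{(a)} and \textup{(b)} are necessarily ergodic.
\end{theorem}

\begin{proof}
(ii) $\Rightarrow$ (a). Take $A_i$ and $Q_i$ as in \eqref{eq:key}. The set on which the convergence fails belongs to $\I$, and it is null for every $Q_i$ by Birkhoff's theorem. By \eqref{eq:key} it has capacity $0$.

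(a) $\Rightarrow$ (b). Take $f=1_C$ and integrate over $B$, using dominated convergence.

(b) $\Rightarrow$ (i). Let $C\in\I$. The choice $P=Q_i$, $B=C^c$ gives $Q_i(C^c)Q_i(C)=0$, so $Q_i$ is ergodic. If $Q_i(C)=1$ for some $i$, then $V(C)=1$. Otherwise the choice $B=\Omega$ gives $P(C)=0$ for all $P\in\core(V)$, so $V(C)=0$.

(a) $\Rightarrow$ (c). The functions $1_{A_i}$ are invariant, and they are linearly independent because $V(A_i)=1$. Suppose that $f\circ T=f$, $V$-a.s. Since $V$ is invariant and countably subadditive, all the time averages of $f$ equal $f$, $V$-a.s. By (a), $f$ is a linear combination of the $1_{A_i}$.

(c) $\Rightarrow$ (i). For $A\in\I$, the function $1_A$ lies in the eigenspace. So, up to a set of capacity $0$, $A$ is a union of some of the $A_i$. Then $V(A)=0$ if this union is empty, and $V(A)=1$ otherwise.
\end{proof}

\section{Two counterexamples}\label{sec:ex}

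The first example shows that exhaustiveness cannot be omitted from Theorem \ref{thm:main} (ii), even if $T$ is invertible and the components are ergodic probabilities.

\begin{example}\label{ex:four}
Let $\Omega=\{a,b,c,d\}$, with all subsets measurable. Let $T$ exchange $a$ and $b$ and fix $c$ and $d$, and put
\[
V=\max\Big\{\frac{\delta_a+\delta_b}{2},\ \frac{\delta_c+\delta_d}{2},\ \delta_d\Big\}.
\]
As a maximum of three invariant probabilities, $V$ is an invariant upper probability. Take $A_1=\{a,b,c\}$ and $A_2=\{d\}$. Clearly $V_2=\delta_d$. If $P\in\core(V)$ and $P(A_1)=1$, then
\[
1+P(\{c\})=P(\{a,c\})+P(\{b,c\})\le V(\{a,c\})+V(\{b,c\})=\tfrac12+\tfrac12 .
\]
This forces $P=(\delta_a+\delta_b)/2$, and so $V_1=(\delta_a+\delta_b)/2$. Both components are ergodic invariant probabilities, so $V$ is of finite ergodic components in the sense of \cite[Definition 1.1]{FEC}. However, $\{c\}\in\I$ and $V(\{c\})=1/2$. Thus (i) fails, and with it (iii) and (iv).

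The step that breaks down in the proof of (ii) $\Rightarrow$ (iii) in \cite{FEC} is the passage from $V_i(A)=0$ to $P(A\cap A_i)=0$ for $P\in\K$. Here it fails for $i=1$, $A=\{c\}$ and $P=(\delta_c+\delta_d)/2$.
\end{example}

The second example shows that, for general $T$, invariance of the $V_i$ cannot be added to (ii).

\begin{example}\label{ex:shift}
Let $X=(\{0,1\}^2)^{\mathbb Z}$, with coordinates $(y_m,z_m)_{m\in\mathbb Z}$, uniform product measure $\mu$ and left shift $T$. Adjoin a fixed point $*$ to obtain $\Omega=X\cup\{*\}$. Let $\mathcal G$ be the $\sigma$-algebra generated by $\{*\}$ and all the coordinates, and let $\F$ be generated by $\{*\}$ and the coordinates with $m\ge0$. On $(\Omega,\F)$ the map $T$ is measurable and acts as a one-sided shift. For $m\in\mathbb Z$ and $k\in\{0,1\}$ put
\[
C_m^k=\{y_{m-1}=k\ \text{ or }\ z_m=1\}\subset X .
\]
Let $\Theta$ be the set of probabilities $R$ on $\mathcal G$ such that $R\le2\mu+\delta_*$ and $R(C_m^k)\le5/6$ for all $m,k$. Define $V(A)=\sup_{R\in\Theta}R(A)$ for $A\in\F$.

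We have $\mu,\delta_*\in\Theta$, and $R\mapsto R\circ T^{-1}$ is a bijection of $\Theta$. So $V$ is invariant and
\[
\max\{\mu,\delta_*\}\le V\le2\mu+\delta_*.
\]
Hence $(\Omega,\F,V,T)$ is an UPPS, and $V(\I)=\{0,1\}$ because $\mu$ is ergodic. If $V$ is of finite ergodic components with respect to a partition, then each member has capacity $1$, so it contains $*$ or has $\mu$-measure $1$. Also $V$ itself violates \eqref{eq:erg}. Thus, up to order and sets of capacity $0$, the only such partition is $A_1=X$, $A_2=\{*\}$. We claim that
\[
V_1(T^{-1}\{z_0=1\})=V_1(\{z_1=1\})\le\tfrac23<\tfrac34\le V_1(\{z_0=1\}).
\]

For the upper bound, note that $C_1^0,C_1^1\in\F$. So any $P\in\core(V)$ with $P(X)=1$ satisfies $1+P(z_1=1)=P(C_1^0)+P(C_1^1)\le5/3$.

For the lower bound, let $\mu_j=\mu(\,\cdot\mid z_0=j)$ and $P=\frac34\mu_1+\frac14\mu_0$. It suffices to show that $P\le V$ on $\F$. Fix $B\in\F$ with $B\subset X$, and let $s=\mu_0(B)$. We have $\mu_j(C_m^k)=3/4$ for $m\ne0$, and $\mu_0(C_0^k\cap B)=s/2$ because $B$ does not depend on $y_{-1}$. Put
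\[
R=\begin{cases}
P(\,\cdot\cap B)+(1-P(B))\,\delta_*, & s\le1/2,\\[2pt]
\frac23\mu_1+\frac13\mu_0(\,\cdot\mid B), & s>1/2.
\end{cases}
\]
In both cases $R\le2\mu+\delta_*$ and $R(B)\ge P(B)$. In the first case $R(C_m^k)\le\frac34$ for $m\ne0$, and $R(C_0^k)\le\frac34+\frac s8<\frac56$. In the second case $R(C_m^k)\le\frac12+\frac13=\frac56$ for $m\neq0$, and $R(C_0^k)=\frac23+\frac16=\frac56$. Hence $R\in\Theta$ and $P(B)\le V(B)$. This proves the claim, so $V_1$ is not invariant.
\end{example}

\end{document}
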